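\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Coisotropic $C^0$-rigidity in Poisson manifolds\\ and Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona and Gironella proved that the image of a coisotropic submanifold under a Poisson homeomorphism is coisotropic whenever it is smooth. We give a short proof from Brouwer's fixed point theorem and classical local normal forms. The symplectic case, due to Humili\`ere, Leclercq and Seyfaddini, is reproved rather than assumed, and no holomorphic curves, spectral invariants or capacities are used. The argument applies to every injective map that is locally a uniform limit of Poisson maps. It shows that the functions vanishing on the image of a coisotropic submanifold form a Lie algebra, whether or not that image is smooth.
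\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\paragraph{Coisotropic rigidity in symplectic manifolds.}
By the Eliashberg--Gromov theorem, a diffeomorphism that is a uniform limit of symplectomorphisms is symplectic. One can then ask which submanifolds keep their symplectic type under such limits when the limit is only a homeomorphism. Laudenbach and Sikorav \cite{LS94} treated closed Lagrangians, and Opshtein \cite{Ops} treated characteristics of hypersurfaces. Humili\`ere, Leclercq and Seyfaddini \cite{HLS} then showed that a smooth image of a coisotropic submanifold is coisotropic. Their proof uses Lagrangian spectral invariants. Usher \cite{Ush} found a shorter one, based on an energy estimate for compact Lagrangians that is proved with holomorphic curves.

\paragraph{The Poisson setting.}
Joksimovi\'c and M\u{a}rcu\c{t} \cite{JM} proved that the Hofer norm of a Poisson manifold is non-degenerate, by restricting Hamiltonians to a symplectic leaf. Joksimovi\'c \cite{Jo} went on to extend the Eliashberg--Gromov theorem to Poisson manifolds, and introduced Poisson homeomorphisms. Cardona and Gironella \cite{CG} studied these maps systematically and answered the three numbered questions of \cite{Jo}.

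\paragraph{Scope of this note.}
We reprove the coisotropic rigidity theorem of \cite{CG} in full generality, without quoting any symplectic rigidity result. Besides calculus and the constant rank theorem, the proof uses Brouwer's fixed point theorem and the two normal forms recalled in Section~\ref{sec:prel}.

\medskip
\noindent\emph{Conventions:} Manifolds need not be compact. Submanifolds are embedded, but need not be closed as subsets. A smooth map on a closed ball is one that extends smoothly to a neighborhood.

\paragraph{I. Images of coisotropic submanifolds.}
The starting point is \cite[Question 2]{Jo}.

\begin{question}[Joksimovi\'c]
If a Poisson homeomorphism carries a coisotropic submanifold onto a smooth submanifold, must the latter be coisotropic?
\end{question}

\begin{theorem}[Cardona--Gironella {\cite[Theorem 1.2]{CG}}]\label{thm:main}
Let $\varphi$ be a global or local Poisson homeomorphism of a Poisson manifold $(M,\Pi)$, and let $C\subset M$ be a coisotropic submanifold. If $\varphi(C)$ is a smooth submanifold, then it is coisotropic.
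\end{theorem}

The proof in \cite{CG} first shows that $\varphi$ maps symplectic leaves to symplectic leaves by local symplectic homeomorphisms. It then finds points at which both $C$ and $\varphi(C)$ meet the leaves cleanly, and applies \cite{HLS} inside a leaf.

Our proof needs no information on the images of leaves, and looks at clean points of $C$ only. It gives the following stronger statement. We write $\cI(A)$ for the set of smooth functions vanishing on a subset $A$.

\begin{theorem}\label{thm:ideal}
Let $\varphi\colon(M,\Pi)\to(M',\Pi')$ be an injective map that is, near each point, a uniform limit of smooth Poisson maps. For every coisotropic submanifold $C\subset M$, the ideal $\cI(\varphi(C))\subset C^\infty(M')$ is closed under the Poisson bracket.
\end{theorem}

This also contains \cite[Corollary 1.4]{CG}, which says the same of subsets that are locally Poisson homeomorphic to a smooth coisotropic submanifold.

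\paragraph{II. Hamiltonians that are small on a Lagrangian.}
All the rigidity comes from one estimate in the standard $\R^{2n}$, with coordinates $(x,y)\in\R^n\times\R^n$. Let $Z=\{y=0\}$, and let $\phi^t_H$ denote the Hamiltonian flow of $H$.

\begin{theorem}\label{thm:estimate}
Let $H\in C_c^\infty(\R^{2n})$ satisfy $|H|<\eps$ on $Z$. For every $z_0\in Z$ there is a point $z\in\R^{2n}$ with
\[
|z-z_0|\le 2\sqrt{\eps}\qquad\text{and}\qquad \phi^1_H(z)\in Z .
\]
\end{theorem}

The estimate itself is known. It follows, with a better constant, from two inequalities in \cite{HLS}: the relative energy--capacity inequality, attributed there to Lisi and Rieser, and the bound on the spectral distance by the oscillation of $H$ on the zero section. See \cite{BC,CL} for related inequalities.

What we contribute is a direct proof, which follows a single gradient line of a discretized action for unit time. We have not found this argument in the literature, but its ingredients are classical. Discretizing the action goes back to Chaperon \cite{Cha} and Laudenbach--Sikorav \cite{LS85}, and underlies Viterbo's work \cite{Vit}. The intersection step is that of Rabinowitz's saddle point theorem \cite{Rab}, and the conclusion is in the spirit of Ekeland's variational principle \cite{Eke}.

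To deduce Theorem~\ref{thm:ideal}, we pass to Lagrangian discs in $C$ and study the flows of functions vanishing on $\varphi(C)$. This is the strategy of \cite{HLS,Ush} in the symplectic case. As in \cite{JM,Jo}, the Hamiltonians are restricted to a leaf.

\paragraph{III. Symplectic and characteristic leaves.}
For completeness, we also give short proofs of the results of \cite{CG} that accompany Theorem~\ref{thm:main}. These are the density of clean points (Lemma~\ref{lem:disc} and Remark~\ref{rem:foliation}), the preservation of symplectic leaves (Theorem~\ref{thm:leaves}), and the preservation of characteristic leaves near clean points (Theorem~\ref{thm:char}). We do not revisit the results of \cite{CG} on Hameotopies or on lifts to symplectic realizations.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:estimate} proves Theorem~\ref{thm:estimate}, and Section~\ref{sec:rigidity} deduces Theorems~\ref{thm:ideal} and~\ref{thm:main}. Section~\ref{sec:leaves}, on leaves, is not needed for these proofs.

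\section{Preliminaries}\label{sec:prel}

This section collects the definitions and the two normal forms that we use. A general reference is \cite{CFM}.

\subsection{Poisson manifolds and Poisson homeomorphisms}

On a Poisson manifold $(M,\Pi)$ we write $\{f,g\}=\Pi(df,dg)$ and $\Pi^\sharp\alpha=\Pi(\alpha,\cdot)$. The \textbf{Hamiltonian vector field} of $f$ is $X_f=\{\cdot,f\}$. On $\R^{2n}$ we take $\Pi=\sum_j\partial_{x_j}\wedge\partial_{y_j}$, so that $X_H=(\partial_yH,-\partial_xH)$. A smooth map $u$ is \textbf{Poisson} if pull-back by $u$ preserves brackets. It then sends trajectories of $X_{f\circ u}$ to trajectories of $X_f$.

The \textbf{symplectic leaves} are the maximal connected integral manifolds of $\operatorname{im}\Pi^\sharp$. The inclusion of a leaf $L$ is a Poisson map, and the annihilator $TL^\circ$ equals $\ker\Pi^\sharp$.

\begin{theorem}[Weinstein splitting \cite{Wei}]\label{thm:split}
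Around a point where $\Pi$ has rank $2n$ there is a product chart $(x,y,w)$, centered at that point, in which
\[
\Pi=\sum_{j=1}^n\partial_{x_j}\wedge\partial_{y_j}+\Pi_1(w).
\]
Here $\Pi_1$ is a bivector in the variables $w$ alone, and $\Pi_1(0)=0$.
\end{theorem}

In such a chart the rank is at least $2n$ everywhere. At a point where it equals $2n$ we have $\Pi_1(w)=0$. The \textbf{slice} $\{w=\mathrm{const}\}$ through that point is then an open subset of a leaf, with Darboux coordinates $(x,y)$.

\begin{definition}
A homeomorphism $\varphi$ of $M$ is a \textbf{local Poisson homeomorphism} if every point has a neighborhood on which $\varphi$ is a uniform limit of Poisson embeddings into $M$. When $M$ is symplectic we speak of a \textbf{local symplectic homeomorphism}, and likewise for maps between two manifolds.
\end{definition}

This class contains the Poisson homeomorphisms of \cite{Jo}, and both the global and the local ones of \cite{CG}.

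\subsection{Coisotropic submanifolds}

A submanifold $C$ is \textbf{coisotropic} if $\cK_C:=\Pi^\sharp(TC^\circ)$ is contained in $TC$. Equivalently, $\Pi(\alpha,\beta)=0$ for all covectors $\alpha,\beta$ conormal to $C$ at a common point. The distribution $\cK_C$ then integrates to a singular foliation of $C$, whose leaves are the \textbf{characteristic leaves}. They will appear only in Section~\ref{sec:leaves}.

\begin{theorem}[Darboux normal form, see {\cite[Section 21.2]{Hor}}]\label{thm:darboux}
Let $P$ be a coisotropic submanifold of codimension $r$ in a symplectic manifold. Each point of $P$ is the center of a Darboux chart in which $P=\{y_1=\dots=y_r=0\}$.
\end{theorem}

\begin{definition}[\cite{CG}]
A point $p$ of a submanifold $C\subset M$ is \textbf{clean} if it has an open neighborhood $L$ in its symplectic leaf such that $P=C\cap L$ is a submanifold with $TP=TC\cap TL$.
\end{definition}

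\section{Hamiltonians that are small on a Lagrangian}\label{sec:estimate}

We deduce Theorem~\ref{thm:estimate} from the following lemma, which involves no symplectic geometry. Its proof comes afterwards.

\begin{lemma}\label{lem:saddle}
On $\R^n\times\R^m\times\R^m$, consider a function
\[
S(a,\xi,\eta)=\tfrac12|\xi|^2-\tfrac12|\eta|^2+b(a,\xi,\eta),
\]
where $b$ is smooth with bounded differential. Suppose that $S\le\eps$ on $\{\xi=0\}$ and $S\ge-\eps$ on $\{\eta=0\}$. Then there is a point at which
\[
\partial_\xi S=\partial_\eta S=0,\qquad |a|^2\le2\eps,\qquad |\partial_aS|^2\le2\eps .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
After a translation along $Z$, we may assume $z_0=0$. The function $H$ is bounded, and $|H|\le\eps$ on some strip $\{|y|\le\delta\}$. So there is $c>0$ with
\begin{equation}\label{eq:c}
|H(x,y)|\le\eps+c|y|^2\qquad\text{on }\R^{2n}.
\end{equation}
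Let $N\ge1$ and $h=1/N$. For $a\in\R^n$ and $v^1,y^1,\dots,v^N,y^N\in\R^n$, set
\[
x^k=a+h(v^1+\dots+v^k),\qquad z^k=(x^k,y^k),\qquad
S=h\sum_{k=1}^N\bigl(y^k\cdot v^k-H(z^k)\bigr).
\]
The linear change of variables
\[
v^k=\frac{c\,(\xi^k+\eta^k)}{\sqrt{2ch}},\qquad y^k=\frac{\xi^k-\eta^k}{\sqrt{2ch}}
\]
puts $S$ in the form of Lemma~\ref{lem:saddle}. On $\{\xi=0\}$ we have $v^k=-cy^k$, so $S\le\eps$ by \eqref{eq:c}. On $\{\eta=0\}$ we have $v^k=cy^k$, so $S\ge-\eps$.

At the point given by the lemma, the derivatives of $S$ in $y^k$ and $v^k$ vanish. That is,
\[
v^k=\partial_yH(z^k),\qquad y^k=h\sum_{j=k}^N\partial_xH(z^j).
\]
In particular $\partial_aS=-y^1$. With constants depending only on $H$, it follows that
\[
|z^1|\le2\sqrt\eps+O(h),\qquad y^N=O(h),\qquad
z^{k+1}-z^k=h\bigl(\partial_yH(z^{k+1}),-\partial_xH(z^k)\bigr).
\]
The last equation is an Euler scheme for $X_H$. It gives $z^{k+1}-z^k=O(h)$, and therefore $z^{k+1}=\phi^h_H(z^k)+O(h^2)$. The maps $\phi^t_H$, $t\in[0,1]$, are uniformly Lipschitz, so adding up these errors gives $z^N=\phi^1_H(z^1)+O(h)$. Any limit point $z$ of $z^1$ as $N\to\infty$ thus satisfies $|z|\le2\sqrt\eps$ and $\phi^1_H(z)\in Z$.
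\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:saddle}]
For $\lambda>0$, consider the gradient flow
\[
\dot a=-\partial_aS,\qquad \dot\xi=-\lambda\,\partial_\xi S,\qquad
\dot\eta=-\lambda\,\partial_\eta S=\lambda\eta-\lambda\,\partial_\eta b .
\]
It is complete, since the vector field is linear up to a bounded term. Along the solution starting at $(0,0,\eta_0)$,
\[
e^{-\lambda}\eta(1)=\eta_0-R(\eta_0),\qquad\text{where}\qquad
R(\eta_0)=\lambda\int_0^1e^{-\lambda s}\,\partial_\eta b\,ds .
\]
The map $R\colon\R^m\to\R^m$ is continuous and bounded, so it has a fixed point by Brouwer's theorem. The corresponding solution starts on $\{\xi=0\}$ and is on $\{\eta=0\}$ at time $1$. Hence $S$ drops by at most $2\eps$ along it:
\[
\int_0^1\Bigl(|\partial_aS|^2+\lambda|\partial_\xi S|^2+\lambda|\partial_\eta S|^2\Bigr)\,ds\le2\eps .
\]
Since $a(0)=0$, the Cauchy--Schwarz inequality gives $|a(s)|^2\le2\eps$ for all $s\in[0,1]$. At some time $s$ the integrand is at most $2\eps$. We obtain a point at which
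\[
|a|^2\le2\eps,\qquad|\partial_aS|^2\le2\eps,\qquad|\partial_\xi S|^2+|\partial_\eta S|^2\le2\eps/\lambda .
\]
These points stay bounded as $\lambda\to\infty$, because $\xi=\partial_\xi S-\partial_\xi b$ and $\eta=\partial_\eta b-\partial_\eta S$. Any limit point has the required properties.
\end{proof}

\section{Rigidity of coisotropics}\label{sec:rigidity}

From now on, $B\subset\R^{2n}$ denotes a closed ball centered at the origin, and $\Lambda=B\cap Z$. We allow $n=0$. Then $B=\Lambda$ is a point, $\partial B$ is empty, and Theorem~\ref{thm:estimate} is trivial.

\subsection{Lagrangian discs in a coisotropic submanifold}

The first item below is the Poisson case of \cite[Theorem 1.3]{CG}, with the constant rank theorem in place of the induction used there. The second rests on standard linear algebra, cf.\ \cite[Section 4.2]{CG}.

\begin{lemma}\label{lem:disc}
Let $C$ be a submanifold of $(M,\Pi)$.
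\begin{enumerate}
\item The clean points contain an open and dense subset of $C$.
\item If $C$ is coisotropic and $p\in C$ is clean, there is a Darboux ball $\iota\colon B\to M$ in the leaf of $p$, with $\iota(0)=p$ and $\iota^{-1}(C)=B\cap\{y_1=\dots=y_r=0\}$ for some $r\le n$. In particular, $\iota$ is a Poisson embedding and $\iota(\Lambda)\subset C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Item 1.} Let $\Omega\subset C$ be open and non-empty. Take a splitting chart $(x,y,w)$ at a point of $\Omega$ where the rank of $\Pi$ is maximal over $\Omega$, and replace $\Omega$ by its intersection with the chart. By maximality, the slice through each point of $\Omega$ is open in a leaf. The points where the map $w|_\Omega$ has maximal rank form a non-empty open subset of $\Omega$. There, by the constant rank theorem, the fibers of $w|_\Omega$ are submanifolds with tangent spaces $TC\cap\ker dw$. So all these points are clean.

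\textbf{Item 2.} Let $P=C\cap L$ be as in the definition of a clean point. Along $P$ we have $TP^\circ=TC^\circ+TL^\circ$, and $\Pi^\sharp$ vanishes on $TL^\circ$. Hence
\begin{equation}\label{eq:P}
\Pi^\sharp(TP^\circ)=\Pi^\sharp(TC^\circ)\subset TC\cap TL=TP .
\end{equation}
Thus $P$ is coisotropic in the symplectic manifold $L$, and Theorem~\ref{thm:darboux} applies.
\end{proof}

\begin{remark}\label{rem:foliation}
The proof of Item 1 is local on $C$ and uses only the existence of slices. A singular foliation also has splitting charts \cite[Theorem 1.7.17]{LGLR}, in which every point whose leaf has the same dimension as the central leaf lies on a slice open in that leaf. The same argument therefore gives \cite[Theorem 1.3]{CG} for any immersed submanifold and any singular foliation.
\end{remark}

\subsection{Limits of Lagrangian discs}

The next proposition says that a function vanishing on the limit of a Lagrangian disc has a flow that preserves this limit.

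\begin{proposition}\label{prop:invariant}
Let $u\colon B\to(M',\Pi')$ be a uniform limit of smooth Poisson maps $u_i$. Suppose that $f\in C_c^\infty(M')$ vanishes on $u(\Lambda)$ and that its support is disjoint from $u(\partial B)$. Then $\phi^t_f(u(\Lambda))\subset u(\Lambda)$ for all $t\in\R$.
\end{proposition}

\begin{proof}
For large $i$, the function $H_i=f\circ u_i$ vanishes near $\partial B$, and we extend it by zero to $\R^{2n}$. Its flow preserves $B$. Since $u_i$ is Poisson,
\[
\phi^t_f\circ u_i=u_i\circ\phi^t_{H_i}\qquad\text{on }B .
\]
Moreover $\max_Z|H_i|\to0$, because $f\circ u$ vanishes on $\Lambda$.

Fix $t\in\R$ and $z_0\in\Lambda$. If $z_0\in\partial B$, then $u(z_0)$ is fixed by the flow. Otherwise, Theorem~\ref{thm:estimate} applied to $tH_i$ gives points $z_i\to z_0$ with $z_i':=\phi^t_{H_i}(z_i)\in Z$. For large $i$ we have $z_i\in B$, so $z_i'\in\Lambda$. Along a subsequence, $z_i'$ converges to some $z'\in\Lambda$. Passing to the limit in $\phi^t_f(u_i(z_i))=u_i(z_i')$ gives $\phi^t_f(u(z_0))=u(z')$.
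\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Let $f,g\in\cI(\varphi(C))$. The function $\{f,g\}\circ\varphi$ is continuous, so by Lemma~\ref{lem:disc} it is enough to show that it vanishes at each clean point $p\in C$. Take $\iota\colon B\to M$ as in that lemma. After shrinking $B$, the map $u=\varphi\circ\iota$ is a uniform limit of Poisson maps, and $u(\Lambda)\subset\varphi(C)$.

Since $u$ is injective, $q=u(0)=\varphi(p)$ lies outside the compact set $u(\partial B)$. Multiply $f$ by a cut-off function equal to $1$ near $q$, with compact support disjoint from $u(\partial B)$. This does not change $\{f,g\}(q)$. By Proposition~\ref{prop:invariant}, $\phi^t_f(q)\in\varphi(C)$ for all $t$. Hence $g(\phi^t_f(q))=0$ for all $t$, and differentiating at $t=0$ gives $\{g,f\}(q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
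Let $\alpha,\beta$ be covectors conormal to the submanifold $\varphi(C)$ at a point $q$. Using a submanifold chart and a cut-off, write $\alpha=df_q$ and $\beta=dg_q$ with $f,g\in\cI(\varphi(C))$. By Theorem~\ref{thm:ideal}, $\Pi(\alpha,\beta)=\{f,g\}(q)=0$.
\end{proof}

\section{Symplectic and characteristic leaves}\label{sec:leaves}

This last section proves the two complements on leaves announced in the introduction. Leaves carry their manifold topology.

We need the standard fact that the inverse of a local Poisson homeomorphism $\varphi$ is again one. Suppose that Poisson embeddings $\varphi_i$ converge uniformly to $\varphi$ on a compact neighborhood $D$ of $p$. Then $\varphi_i\circ\varphi^{-1}$ converges to the identity on a coordinate ball around $\varphi(p)$. By Brouwer's theorem, $\varphi_i(D)$ contains a fixed smaller ball for all large $i$. On that ball $\varphi_i^{-1}\to\varphi^{-1}$ uniformly, because $\varphi$ is injective on the compact set $D$.

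\subsection{Symplectic leaves}

The following proof is a condensed form of the argument in \cite[Section 3]{CG}.

\begin{theorem}[{\cite[Theorem 1.1]{CG}}]\label{thm:leaves}
A local Poisson homeomorphism $\varphi$ restricts on each symplectic leaf to a local symplectic homeomorphism onto a symplectic leaf.
\end{theorem}

\begin{proof}
Let $q=\varphi(p)$, and let $\varphi_i\to\varphi$ near $p$. The rank of $\Pi$ is lower semicontinuous and is preserved by each $\varphi_i$, so it is no larger at $q$ than at $p$. Using $\varphi^{-1}$, we see that the two ranks are equal, say to $2n$.

Take a splitting chart $(x,y,w)$ at $q$ and a small closed ball $V$ around $p$ in its leaf. For large $i$, the set $\varphi_i(V)$ lies in the chart and is a connected piece of a $2n$-dimensional leaf. It is therefore tangent to $\ker dw$, so $w\circ\varphi_i$ is constant on $V$. These constants tend to $w(q)=0$. Hence $\varphi(V)$ lies in the slice $\{w=0\}$, and $\varphi|_V$ is the uniform limit of the symplectic embeddings $(x,y)\circ\varphi_i|_V$.

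Since leaves are connected, $\varphi$ maps the leaf of $p$ continuously into the leaf of $q$. The same holds for $\varphi^{-1}$.
\end{proof}

\subsection{Characteristic leaves}

Let $\varphi$ be a local Poisson homeomorphism, and let $C$ be a coisotropic submanifold whose image $C'=\varphi(C)$ is smooth, hence coisotropic.

\begin{theorem}[cf.\ {\cite[Theorem 5.2]{CG}}]\label{thm:char}
Suppose that $p\in C$ and $q=\varphi(p)\in C'$ are both clean, and let $K$ and $K'$ be their characteristic leaves. Then $\varphi$ maps a neighborhood of $p$ in $K$ homeomorphically onto a neighborhood of $q$ in $K'$. If the hypothesis holds at every point of $K$, then $\varphi$ maps $K$ homeomorphically onto an open subset of $K'$.
\end{theorem}

\begin{proof}
Take $\iota$ and $r$ as in Lemma~\ref{lem:disc}, with $B$ small, and set $u=\varphi\circ\iota$. Besides $\Lambda$, the set $\iota^{-1}(C)$ contains the disc
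\[
\Lambda'=B\cap\{y_1=\dots=y_r=0,\ x_{r+1}=\dots=x_n=0\}.
\]
This disc is the image of $\Lambda$ under a unitary map, so Proposition~\ref{prop:invariant} applies to it too. By \eqref{eq:P}, $\iota(\Lambda\cap\Lambda')$ is a neighborhood of $p$ in $K$.

Choose $f_1,\dots,f_d\in\cI(C')$, with compact supports disjoint from $u(\partial B)$, such that the vectors $X_{f_j}(q)$ form a basis of $T_qK'$. For small $t_j$, the points $\phi^{t_1}_{f_1}\circ\dots\circ\phi^{t_d}_{f_d}(q)$ fill a neighborhood of $q$ in $K'$. By Proposition~\ref{prop:invariant}, they lie in $u(\Lambda)\cap u(\Lambda')=u(\Lambda\cap\Lambda')$. So $\varphi^{-1}$ maps a neighborhood of $q$ in $K'$ continuously into $K$. Exchanging the roles of $C$ and $C'$ proves the first assertion. The second follows because $K$ is connected and $\varphi$ is injective.
\end{proof}

In a symplectic manifold every point is clean. Applying the theorem to $\varphi$ and $\varphi^{-1}$ then shows that characteristic leaves are mapped onto characteristic leaves, as in \cite[Theorem 1]{HLS}. In the Poisson case $\varphi(K)$ can be smaller than $K'$, so Item 2 of \cite[Theorem 5.2]{CG} should be read in the sense of Theorem~\ref{thm:char}. Here is a variant of the examples in \cite[Section 5.2]{CG} that shows this.

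\begin{example}
Equip $\R^3$, with coordinates $(x,y,w)$, with $\Pi=\partial_x\wedge\partial_y$. The surface $C=\{w=x^3+xy^2\}$ can be written as $\{x=g(y,w)\}$ with $g$ continuous. Approximating $g$ by smooth functions shows that
\[
\varphi(x,y,w)=(x-g(y,w)+w,\;y,\;w)
\]
is a Poisson homeomorphism. It maps $C$ onto $C'=\{x=w\}$ and fixes the plane $\{w=0\}$ pointwise. The half-line $K=\{x=w=0,\ y>0\}$ is a characteristic leaf of $C$. Both surfaces are transverse to the symplectic leaves along $K$, so its points are clean for both. The characteristic leaf of $C'$ containing $\varphi(K)=K$ is the whole $y$-axis.
\end{example}

\end{document}
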